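\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Ha}{\mathbb H}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\sf id}}
\newcommand{\A}{\mathcal A}
\newcommand{\Pl}{\mathcal P}
\newcommand{\Lo}{\mathcal L}
\renewcommand{\Re}{{\sf Re}\,}
\renewcommand{\Im}{{\sf Im}\,}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1: #2.}\ }

\title[Rigidity of contact points]{Rigidity of contact points for semigroups of holomorphic self-maps in several complex variables}
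\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a zero--one law for one-parameter semigroups of holomorphic self-maps of a bounded domain with real-analytic boundary in $\C^n$, $n\ge2$. Either the semigroup consists of automorphisms, or it carries almost every boundary point into the domain instantly. We assume no boundary regularity of the semigroup and no pseudoconvexity of the domain. The result follows from a local theorem: contact on a set of positive measure forces the infinitesimal generator to extend holomorphically through the boundary as a tangent vector field. The law fails in the unit disc and in strongly convex domains with $C^\infty$ boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textsl{one-parameter semigroup} $(\phi_t)_{t\ge0}$ in a bounded domain $D\subset\C^n$ is a family of holomorphic self-maps of $D$, continuous in $t$, with $\phi_0=\id$ and $\phi_{t+s}=\phi_t\circ\phi_s$. It is the forward flow of a holomorphic vector field $G$ on $D$, its \textsl{infinitesimal generator} \cite{BP,Ab}. A basic problem is to describe what this flow does to the boundary, where neither $G$ nor $\phi_t$ need be continuous.

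A point $\zeta\in\de D$ is a \textsl{contact point} of $(\phi_t)$ if, for some $t>0$, the non-tangential limit $\phi_t(\zeta)$ exists and lies on $\de D$. In the unit disc such points were described by Bracci and Gumenyuk \cite[Theorem~1.2]{BG}. A contact point which is not fixed is the initial point of an arc through which $G$ extends holomorphically as a tangent field. Thus contact, a condition on limits at one point, forces analyticity. The proof depends on the K\oe nigs function, which is not available in higher dimension. There, Abate and Bracci \cite[Proposition~5.1]{AB} showed that in a strongly convex domain a contact point with finite dilation coefficient moves along a continuous boundary curve.

This leaves open how large the contact set can be when $n\ge2$, and whether contact still forces analyticity. Results on single maps do not decide this. By Alexander's theorem \cite{Alex}, in the form given in \cite[Chapter~15]{Ru}, a self-map of the ball which has contact in the unrestricted sense along an \textsl{open} piece of the sphere is an automorphism. Positive measure is not enough: if $I$ is one of the inner functions of Aleksandrov \cite{Al} and L\o w \cite{Lo}, then $(I,0,\dots,0)$ has contact almost everywhere. We show that for semigroups positive measure is enough, in every real-analytic domain.

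\begin{theorem}\label{TH_global}
Let $D\subset\C^n$, $n\ge2$, be a bounded domain with real-analytic boundary, and let $(\phi_t)$ be a one-parameter semigroup in $D$ with generator $G$. The following are equivalent:
\begin{enumerate}
\item[(i)] the contact points of $(\phi_t)$ do not form a null set for surface measure;
\item[(ii)] $G$ extends holomorphically to a neighbourhood of $\overline D$ and is tangent to $\de D$;
\item[(iii)] every $\phi_t$ is an automorphism of $D$.
\end{enumerate}
If they fail, then for almost every $\zeta\in\de D$ the limit $\phi_t(\zeta)$ exists and belongs to $D$ for all $t>0$.
\end{theorem}

As far as we know, the implication (i)$\Rightarrow$(iii) is new even for the ball. It comes from a local statement, the counterpart of the theorem on contact arcs. By an \textsl{analytic piece} of $\de D$ we mean a connected open set $M\subset\de D$ near which $\de D$ is a smooth real-analytic hypersurface with $D$ on one side.

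\begin{theorem}\label{TH_local}
Let $D\subset\C^n$, $n\ge2$, be any bounded domain, and let $M$ be an analytic piece of $\de D$ containing no germ of a complex curve. For a one-parameter semigroup in $D$ with generator $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] the contact points lying in $M$ do not form a null set;
\item[(ii)] $G$ extends holomorphically through $M$ and is tangent to $M$;
\item[(iii)] every point of $M$ is a contact point.
\end{enumerate}
\end{theorem}

Examples in Section~\ref{S_rigid} show that the hypotheses on $n$, on analyticity and on complex curves are all needed. To cross the Levi degenerate points of $M$ we prove the following result, in which the vector field is arbitrary.

\begin{theorem}\label{TH_prop}
Let $D$ and $M$ be as in Theorem~\ref{TH_local}, and let $X$ be a holomorphic vector field on $D$. If $X$ extends holomorphically as a tangent field through a non-empty open subset of $M$, then it does so through all of $M$.
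\end{theorem}

The difficulty in Theorem~\ref{TH_local} is that the inward flux of $G$ through $M$ is only a measure, possibly singular, and a boundary orbit might avoid it. We therefore do not follow boundary orbits. We go around three sides of a rectangle in complex time and show that, to first order, the depth gained equals the flux through the fourth side. At a density point of the contact set this makes $G$ tangent to infinite order. Privalov's theorem then shows that $G$ satisfies the differential equations of an infinitesimal CR automorphism.

Several tools are borrowed. Generators in the ball were studied by slicing in \cite{BS}. We use Pinchuk's scaling (see \cite{PSS}) and a compactness argument modelled on De Giorgi's improvement of flatness. The linear system of Section~\ref{S_ext} goes back to Lie; for its use in CR geometry, including analytic continuation, see \cite{Su,KL}. Our use of the Segre map follows Diederich and Pinchuk \cite{DP}. Their conjecture that proper maps between bounded real-analytic domains extend holomorphically is proved in a recent preprint of Edigarian \cite{Ed}. That result concerns the situation of (iii)$\Rightarrow$(ii) in Theorem~\ref{TH_global}, and we do not use it.

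The paper is organized as follows. Section~\ref{S_prel} fixes notation. Section~\ref{S_gen} establishes a Fatou theorem for generators, and Section~\ref{S_dens} treats density points of the contact set. Theorem~\ref{TH_prop} is proved in Section~\ref{S_ext}. Section~\ref{S_rigid} contains the proofs of the other two theorems and the examples.

\section{Preliminaries}\label{S_prel}

\subsection{Semigroups and boundary values}
Each $\phi_t$ is injective, and
\begin{equation}\label{EQ_flow}
\de_t\phi_t=G\circ\phi_t=d\phi_t(G).
\end{equation}
Let $E_t$ be the Borel set of $\zeta\in M$ such that ${\rm dist}(\phi_t(Z),\de D)\to0$ as $Z\to\zeta$ non-tangentially. It contains the contact points of $\phi_t$ in $M$. By the semigroup law, $E_t\subset E_s$ for $s<t$.

Defining functions $\rho$ are real-analytic and \textsl{positive} in $D$. For a holomorphic field $X$, the derivative of $\rho$ along $\dot Z=X(Z)$ is $d\rho(X)=\Im\big(2i\,\de\rho(X)\big)$. We call $X$ \textsl{tangent} if this vanishes on $M$.

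A holomorphic function $f$ in an upper half-disc with $|f(\sigma)|\le C(\Im\sigma)^{-k}$ has a boundary distribution on the diameter. Locally uniform convergence with a common bound of this form implies convergence of the boundary distributions. Where the boundary distribution is real, Schwarz reflection applies, and the extension is locally bounded in terms of $C$ and $k$.

\subsection{Model charts}
Write $Z=(z,w)\in\C^{n-1}\times\C$ and $e=(0,1)$, and denote the components of a vector by $v^z,v^w$. Put
\[
Q_a=\{|z|<a,\ |w|<a\},\qquad \Ha=\{\Im w>|z|^2\},
\]
\[
\Pl=\{(z,\chi,\sigma)\in\C^{n-1}\times\C^{n-1}\times\C:\ |z|,|\chi|,|\sigma|<3/2\}.
\]
Constants depending only on $n$ are called \textsl{absolute}.

\begin{definition}
A \textsl{model chart} is a system of holomorphic coordinates in which
\[
\Omega:=D\cap Q_1=\{Z\in Q_1: y(Z)>0\},\qquad y=\Im w-\psi(z,\bar z,\Re w),
\]
where $\psi$ is holomorphic in $\Pl$, real for $\chi=\bar z$ and real $\sigma$, and satisfies $|\psi-z\cdot\chi|\le\kappa$. Here $\kappa$ is a small absolute constant.
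\end{definition}

Boundary points are parametrized by $(z,x)$, where $x=\Re w$. Set
\[
\omega=2i\,\de y=(1-i\psi_\sigma)\,dw-2i\psi_z\cdot dz,\qquad
\|v\|_Z=|\omega_Z(v)|+\sqrt{y(Z)}\,|v|.
\]
Taylor's formula gives
\begin{equation}\label{EQ_Taylor}
y(Z+v)=y(Z)+\Im\omega_Z(v)+O(|v|^2).
\end{equation}
Let $B(Z)=\{Z+v:\|v\|_Z<c_0y(Z)\}$, with $c_0$ small and absolute. For $Z\in\Omega\cap Q_{1/2}$ this set lies in $\Omega$. On it, $y$ and the norms $\|\cdot\|$ are comparable to their values at $Z$.

For $P\in M$ and a holomorphic field $Y$ on $\Omega$ put
\begin{gather*}
d(P,Z)=|\omega_P(Z-P)|+|Z-P|^2,\\
\A_A(P)=\{Z\in\Omega\cap Q_{1/8}:\ d(P,Z)<A\,y(Z)\},\\
N_Y(Z)=\|Y(Z)\|_Z,\qquad N^A_Y(P)=\sup_{\A_A(P)}N_Y .
\end{gather*}
The $d$-balls of radius $r$ in $M$ have measure comparable to $r^n$. The weak $(1,1)$ maximal inequality and Lebesgue's density theorem hold for them \cite{St}, and density points always refer to these balls.

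We also use coordinates $(z,\sigma)$ defined by $w=\sigma+i\psi(z,\bar z,\sigma)$. In them $\Im\sigma$ is comparable to $y$. Define
\begin{equation}\label{EQ_F}
F_Y(z,\sigma)=(1-i\psi_\sigma)Y^w-2i\psi_z\cdot Y^z,
\end{equation}
with the derivatives of $\psi$ taken at $(z,\bar z,\sigma)$ and $Y$ at $(z,w)$. This function is real-analytic, is holomorphic in $\sigma$, and equals $\omega(Y)+O(y|Y|)$. We regard it as a function of $Z$ when convenient.

\subsection{Scaling}\label{SS_scaling}
Given $P\in M$ in a model chart, take new coordinates
\[
z'=L(z-z_P),\qquad w'=\omega_P(Z-P)+q(z-z_P),
\]
with $L$ linear and $q$ quadratic, such that $M$ becomes $\Im w'=|z'|^2+\cdots$. The dots are terms of weight at least $3$, where $z'$ has weight $1$ and $\Re w'$ has weight $2$. The ratio of the new and old functions $y$ tends to $1$ at $P$. Dropping primes, put
\[
\delta_r(z,w)=(\sqrt r\,z,rw),\qquad D_r=\delta_r^{-1}D,\qquad
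G_{P,r}=(\sqrt r\,G^z,G^w)\circ\delta_r .
\]
Then $G_{P,r}$ generates $\delta_r^{-1}\circ\phi_{rt}\circ\delta_r$. The function $\psi_r$ describing $D_r$ tends to $z\cdot\chi$ on compact sets as $r\to0$; we write $y_r$ for the corresponding $y$. The same construction shows that every strongly pseudoconvex point of $M$ is the origin of a model chart.

Near such a point the Kobayashi metric of the bounded domain $D$ satisfies
\begin{equation}\label{EQ_Kob}
K_D(Z;v)\ge c\,\|v\|_Z/y(Z).
\end{equation}
This is the estimate for strongly pseudoconvex domains \cite{Gr,BB} combined with the localization theorem of \cite{FR}.

\section{Boundary behaviour of infinitesimal generators}\label{S_gen}

In this section and the next, $G\not\equiv0$ is a generator in a bounded domain $D$, and we work near a strongly pseudoconvex point of an analytic piece $M$.

\begin{lemma}\label{LM_growth}
Near the point, $|G|\le Cy^{-k}$ for some $C$ and $k\ge1$.
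\end{lemma}

\begin{proof}
Identify $B(Z)$ affinely with the unit ball $\B$ of a norm. Let $m=m(Z)>0$ be the supremum of the norm of $G$ on $\frac18\B$. For $t\le1/(16m)$ we have $\|\phi_t-\id\|\le tm$ on $\frac1{16}\B$. Hence $\phi_t(\frac34\B)$ lies within bounded Kobayashi distance of $Z$.

By \eqref{EQ_Kob}, along a path of bounded Kobayashi length from $Z$ the function $y$ stays comparable to $y(Z)$. The Euclidean length of the path is then $O(\sqrt{y(Z)})$, and its displacement measured by $\omega_Z$ is $O(y(Z))$. So $\phi_t(\frac34\B)\subset C\B$, with $C$ independent of $Z$.

The three circles theorem now gives $\|\phi_t-\id\|\le C(tm)^\vartheta$ on $\frac12\B$, with a fixed $\vartheta>0$. Thus, for a small fixed $c_1$ and $t\le t_1:=c_1/m$, we have $\|d\phi_t-\id\|\le\frac12$ on $\frac14\B$. By \eqref{EQ_flow},
\[
\Big(\int_0^{t_1}d\phi_t\,dt\Big)G=\phi_{t_1}-\id ,
\]
so $\|G\|\le Cm$ on $\frac14\B$. Consequently $m(Z-ic_2y(Z)e)\le Cm(Z)$ for a small fixed $c_2>0$. Iterating from a fixed depth proves the lemma.
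\end{proof}

The next lemma says that the flux of $G$ is a positive measure on each transversal arc.

\begin{lemma}\label{LM_pos}
In any model chart, the boundary distribution of $\Im F_G(z,\cdot)$ on $(-\frac12,\frac12)$ is non-negative for every $|z|<\frac12$.
\end{lemma}

\begin{proof}
Let $\gamma(\sigma)=(z,\sigma+i\psi(z,\bar z,\sigma))$. Then $F_G=\omega_\gamma(G\circ\gamma)$, where $\omega_\gamma$ is the holomorphic extension in $\sigma$ of $2i\,\de y$ along the real arc. This expression does not depend on the coordinates. A change of defining function multiplies it by a holomorphic factor which is positive on the real axis. Since the assertion is local, we may use coordinates in a ball $V$, centred on the arc, with a concave defining function $\rho$. Let $V'\Subset V$ be a smaller concentric ball, and consider only $\sigma$ for which $\gamma(\sigma)$ lies in a still smaller one.

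We claim that
\begin{equation}\label{EQ_near}
\phi_t(\gamma(x+is))\in V'\qquad\text{for small $t$ and }s\ge t^2.
\end{equation}
Put $\delta=t^{1/(k+2)}$. By Lemma~\ref{LM_growth}, points of $V'$ with $\rho\ge\delta$ move by $O(\delta^2)$ in time $t$, both forwards and backwards. This proves \eqref{EQ_near} at such points. It also shows that each point of $V'$ with $\rho\ge3\delta$ is the image of a point of $V$ with $\rho>2\delta$.

Consider the arc $s\mapsto\gamma(x+is)$ from the level $\rho=\delta$ down to $s=t^2$. Its Kobayashi length is $O(\log(1/t))$. Since $\phi_t$ is injective, its image lies in $\{\rho<3\delta\}$ as long as it remains in $V'$. By \eqref{EQ_Kob}, that part of the image has Euclidean length $O(\sqrt\delta\log(1/t))=o(1)$. So the image cannot leave $V'$, which proves \eqref{EQ_near}.

For $\Im\sigma\ge t^2$ define
\[
f_t(\sigma)=t^{-1}\omega_\gamma(\sigma)\big(\phi_t(\gamma(\sigma))-\gamma(\sigma)\big).
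\]
We have $|f_t|\le C(\Im\sigma)^{-k-1}$. This follows from Lemma~\ref{LM_growth} if $t\le c(\Im\sigma)^{k+1}$, and from \eqref{EQ_near} otherwise. At $Z=\gamma(x+it^2)$, concavity gives
\[
0<\rho(\phi_t(Z))\le\rho(Z)+d\rho_Z(\phi_t(Z)-Z).
\]
Here $\rho(Z)=O(t^2)$ and $2i\,\de\rho_Z=\omega_\gamma(x+it^2)+O(t^2)$. Hence $\Im f_t(x+it^2)\ge-Ct$. As $t\to0$, the functions $f_t(\cdot+it^2)$ converge to $\omega_\gamma(G\circ\gamma)$ with a common growth bound, and the lemma follows.
\end{proof}

The next two lemmas concern arbitrary holomorphic fields in a model chart. The first uses the Levi form to recover a field from its normal component.

\begin{lemma}\label{LM_mean}
For $Y$ holomorphic in $\Omega$ and $Z\in\Omega\cap Q_{1/8}$,
\[
N_Y(Z)^{1/2}\le\frac{C}{{\rm vol}\,B(Z)}\int_{B(Z)}|F_Y|^{1/2},
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Write $f:=F_Y/(1-i\psi_\sigma)=Y^w+p\cdot Y^z$, where $p$ is $C^2$-close to $-2i\bar z$. Fix $Z_0$, let $y_0=y(Z_0)$, and put
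\[
u_0=Y^w+p(Z_0)\cdot Y^z,\qquad u=\sqrt{y_0}\,Y^z,\qquad q=\frac{p-p(Z_0)}{\sqrt{y_0}}.
\]
Then $f=u_0+q\cdot u$, and $u_0,u$ are holomorphic. Use the coordinates
\[
\xi=\frac{z-z_0}{\sqrt{y_0}},\qquad \eta=\frac{w-w_0+p(Z_0)\cdot(z-z_0)}{y_0}.
\]
In them $B(Z_0)$ contains a closed ball $\B$ of absolute radius about $0$, and has bounded volume. On $\B$ the function $q$ has bounded $C^2$ norm, and $\de q/\de\bar\xi$ is close to $-2i\,\id$. Therefore $u$ equals a matrix of bounded $C^1$ norm applied to $\de f/\de\bar\xi$.

Average this identity against a radial bump function and integrate by parts. Then apply the mean value property to $u_0=f-q\cdot u$. With $S(a)=\sup_{a\B}(|u_0|+|u|)$ and an absolute exponent $m$, we obtain for $\frac12\le a<b\le1$
\[
S(a)\le\frac{C}{(b-a)^m}\int_{b\B}|f|\le\frac{C\,S(b)^{1/2}}{(b-a)^m}\int_{\B}|f|^{1/2}.
\]
Iteration along $a=1-2^{-j}$ gives $S(\frac12)\le C(\int_\B|f|^{1/2})^2$. Finally, $N_Y(Z_0)\le CS(\frac12)$.
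\end{proof}

\begin{lemma}\label{LM_lin}
Let $Y$ be holomorphic in $\Omega$ with $|Y|\le y^{-k}$. Suppose that for all $|z|<\frac12$ the boundary distribution of $\Im F_Y(z,\cdot)$ is at least $-1$ on $(-\frac12,\frac12)$. Then, with constants depending only on $n$, $k$ and $A$:
\begin{enumerate}
\item[(a)] for $|z|<\frac14$, the function $F_Y(z,\cdot)$ has non-tangential limits at almost all $|x|<\frac14$, and for all $|x|<\frac14$ and $0<s\le r\le\frac14$,
\[
|F_Y(z,x+is)|\le C\,\frac rs\,\big(1+|F_Y(z,x+ir)|\big);
\]
\item[(b)] $|Y|\le Cy^{-3/2}$ in $\Omega\cap Q_{1/8}$;
\item[(c)] $\{P\in M\cap Q_{1/8}:N^A_Y(P)>\lambda\}$ has measure at most $C\lambda^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary distribution of $\Im F_Y+1$ is a positive measure $\nu_z$. Testing against a fixed bump function and using the growth bound, we get $\nu_z([-\frac25,\frac25])\le C$. By Schwarz reflection,
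\begin{equation}\label{EQ_Herglotz}
F_Y(z,\sigma)=\frac1\pi\int_{[-2/5,2/5]}\frac{d\nu_z(x)}{x-\sigma}+R_z(\sigma),
\end{equation}
where $R_z$ is holomorphic and uniformly bounded for $|\sigma|<\frac38$. The integral has non-negative imaginary part, so (a) follows from Fatou's theorem and the Schwarz--Pick lemma. Also $|F_Y|\le C/y$, so Lemma~\ref{LM_mean} gives $N_Y\le C/y$, and (b) follows.

Let $F^+(z,x)=\sup_{0<s\le1/4}|F_Y(z,x+is)|$ for $|z|,|x|<\frac14$, and $F^+=0$ elsewhere. By \eqref{EQ_Herglotz} and Kolmogorov's inequality, $\int(F^+)^{1/2}\le C$. If $Z\in\A_A(P)$, then $B(Z)$ has volume comparable to $y(Z)^{n+1}$. It lies, at heights comparable to $y(Z)$, over a $d$-ball of radius $Cy(Z)$ about $P$. By Lemma~\ref{LM_mean}, $(N_Y^A)^{1/2}$ is bounded by a multiple of the maximal function of $(F^+)^{1/2}$. This proves (c).
\end{proof}

After a dilation of the chart, Lemma~\ref{LM_lin} applies to a positive multiple of $G$, by Lemmas~\ref{LM_growth} and~\ref{LM_pos}. We fix such a chart.

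\begin{proposition}\label{PR_Fatou}
For almost every $P\in M\cap Q_{1/8}$ there is $c(P)\ne0$, with $\Im c(P)\ge0$, such that $G_{P,r}\to c(P)e$ locally uniformly in $\Ha$ as $r\to0$. Moreover, $|G_{P,r}|\le C_Py_r^{-3/2}$ in $D_r\cap Q_5$ for small $r$.
\end{proposition}

\begin{proof}
Let $c(z,x)$ be the boundary function of $F_G$. Lemma~\ref{LM_pos} gives $\Im c\ge0$ almost everywhere. Suppose $c=0$ on a set of positive measure. By the theorems of Fubini and Privalov, $F_G(z,\cdot)\equiv0$ for a set of $z$ of positive measure. Being real-analytic, $F_G$ then vanishes on an open set, and Lemma~\ref{LM_mean} gives $G\equiv0$. Hence $c\neq0$ almost everywhere.

Almost every $P$ has two further properties. First, $N_G^A(P)<\infty$ for all $A$. Second, by the theorems of Egorov and Lusin, $P$ is a density point of a compact set $K$ on which $c$ is continuous and $F_G(z,x+is)\to c(z,x)$ uniformly.

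By the first property, $(G_{P,r})$ is a normal family in $\Ha$ as $r\to0$. If $G_\infty$ is a limit, then along the same sequence $F_G\circ\delta_r\to G_\infty^w-2i\bar z\cdot G_\infty^z$ locally uniformly. By the second property, every point of $\Ha$ is a limit of rescaled points lying over $K$. So the limit is the constant $c(P)$. Differentiating in $\bar z$, we get $G_\infty^z=0$ and $G^w_\infty=c(P)$.

Finally, if $(z,x+is)$ is within $d$-distance $O(r)$ of $P$, then $(z,x+iCr)$ lies in a fixed region $\A_A(P)$, where $F_G$ is bounded. Lemmas~\ref{LM_lin}(a) and~\ref{LM_mean} give $N_G\le Cr/y$ at such points. Rescaling yields the last assertion.
\end{proof}

\section{Density points of the contact set}\label{S_dens}

We begin with orbits that enter the domain transversally.

\begin{lemma}\label{LM_enter}
Let $\Im c>0$ and $A=4|c|/\Im c$. There are $h\in(0,\frac1{100})$ and $\kappa_1>0$, depending only on $n$ and $c$, with the following property. In a model chart, let $P\in M\cap Q_{1/16}$ and let $W$ be holomorphic in $\Omega$, with $|\psi_\sigma(P)|\le\kappa_1$ and $N^A_{W-ce}(P)\le\kappa_1$. Then, for $0<s_0\le h$, the solution of
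\[
Z'=W(Z),\qquad Z(0)=P+s_0ce,
\]
exists for $0\le s\le h$ and satisfies $Z(s)\in\A_A(P)$ and $y(Z(s))>\frac12(s+s_0)\Im c$.
\end{lemma}

\begin{proof}
Write $Z(s)=P+(s+s_0)ce+v(s)$. While the two conclusions hold, $|v'|\le C\kappa_1s^{-1/2}$ and $|\omega_P(v')|\le C\kappa_1$. By \eqref{EQ_Taylor},
\begin{align*}
y(Z(s))&=(s+s_0)\big(\Im c+O(\kappa_1+h)\big),\\
d(P,Z(s))&=(s+s_0)\big(|c|+O(\kappa_1+h)\big).
\end{align*}
For small $\kappa_1$ and $h$ these estimates improve both conclusions, which therefore persist up to $s=h$.
\end{proof}

\begin{corollary}\label{CR_real}
If $P$ is as in Proposition~\ref{PR_Fatou} and $P\in E_t$ for some $t>0$, then $c(P)$ is real.
\end{corollary}

\begin{proof}
Suppose that $c=c(P)$ has $\Im c>0$. A point of $\A_A(0)$ at depth $y$ is the image under $\delta_y$ of a point in a fixed compact subset of $\Ha$. Hence Proposition~\ref{PR_Fatou} gives $N^A_{G_{P,r}-ce}(0)\to0$ as $r\to0$. Apply Lemma~\ref{LM_enter} and let $s_0\to0$. It shows that $P\notin E_{rh}$ for all small $r$, a contradiction.
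\end{proof}

We come to the main step. Let $\rho(Z,\xi)$ be the complexification of a defining function, and write $\bar X(\xi)=\overline{X(\bar\xi)}$.

\begin{proposition}\label{PR_flat}
Let $t_0>0$. Almost every $P\in E_{t_0}\cap Q_{1/8}$ has the following property. For every $N$ there are $c,C>0$ and, for all small $r$, holomorphic fields $X_r$ on the Euclidean ball $\B(P,cr)$, such that
\begin{align*}
|G-X_r|&\le Cr^Ny^{-2}&&\text{in }D\cap\B(P,cr),\\
|X_r(Z)\cdot\rho_Z+\bar X_r(\xi)\cdot\rho_\xi|&\le Cr^N&&\text{if }\rho(Z,\xi)=0,\ Z,\bar\xi\in\B(P,cr).
\end{align*}
\end{proposition}

\begin{proof}
Let $P$ be a density point of $E_{t_0}$ at which Proposition~\ref{PR_Fatou} holds, and use the coordinates of Section~\ref{SS_scaling}. By Corollary~\ref{CR_real}, $c(P)$ is real and non-zero. Rescaling time, and conjugating by $(z,w)\mapsto(\bar z,-\bar w)$ if necessary, we may assume that $c(P)=1$.

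For $X$ holomorphic in $Q_5$, consider the function $dy_r(X)$ on $\de D_r$ in the parameters $(z,\bar z,x)$. Let $a^r_X(z,\chi,\sigma)$ be its holomorphic extension to $\Pl$. It exists because $|\sigma\pm i\psi_r|<5$ there. Define
\[
\Lambda(r)=\inf_X\Big(\sup_{D_r\cap Q_5}y_r^2\,|G_{P,r}-X|+\sup_{\Pl}|a^r_X|\Big),
\]
the infimum being over holomorphic $X$ with $|X-e|\le1$ in $Q_5$. The choice $X=e$ and Proposition~\ref{PR_Fatou} show that $\Lambda(r)\to0$. It suffices to prove that $\Lambda(r)=O(r^N)$ for all $N$, since nearly minimizing fields, scaled back, are then as required.

\medskip\noindent{\it Claim.} There is an absolute $\theta\in(0,1)$ such that, if $r_j\to0$ and $\Lambda(r_j)<\eps_j\to0$, then $\Lambda(\theta r_j)=o(\eps_j)$ along a subsequence.
\medskip

The Claim implies that $\Lambda(\theta r)\le\theta^N\Lambda(r)$ for all small $r$. Indeed, if this failed along $r_j\to0$, the choice $\eps_j=\theta^{-N}\Lambda(\theta r_j)$ would contradict the Claim. Iteration gives $\Lambda(r)=O(r^N)$. We prove the Claim in four steps.

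\step1{linearization}
Write $G_j=G_{P,r_j}=X_j+\eps_jY_j$, where
\[
|X_j-e|\le1,\qquad y_{r_j}^2|Y_j|\le1,\qquad |a^{r_j}_{X_j}|\le\eps_j.
\]
Then $X_j\to e$ in $\Ha\cap Q_5$, hence locally uniformly in $Q_5$ by Vitali's theorem. Passing to a subsequence, we may assume that $Y_j\to Y$ in $\Ha\cap Q_5$ and $\eps_j^{-1}a^{r_j}_{X_j}\to a$ in $\Pl$, locally uniformly.

The maps sending $(z,w)$ to the time-$w$ image of $(z,0)$ under the complex flow of $X_j$ tend to the identity on compact subsets of $Q_5$. In Steps 1 and 2 we use them as coordinates. They give model charts, with functions $\psi_j\to z\cdot\chi$, in which
\begin{equation}\label{EQ_straight}
G_j=e+\eps_jY_j,\qquad y^2|Y_j|\le2,\qquad -\eps_j^{-1}\de_x\psi_j\to a.
\end{equation}
The limits $Y$ and $a$ are unchanged.

By Lemma~\ref{LM_pos}, the boundary distribution of $\Im F_{Y_j}$ is at least $\eps_j^{-1}\de_x\psi_j\ge-2$. So Lemma~\ref{LM_lin} applies to $Y_j/2$, uniformly in $j$. In the limit,
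\[
F_Y(z,\sigma)=(Y^w-2i\bar z\cdot Y^z)(z,\sigma+i|z|^2),
\]
and the boundary distribution
\[
\mu_z:=\Im F_Y(z,\cdot)+a(z,\bar z,\cdot)
\]
is a positive measure on $(-\frac12,\frac12)$ for each $|z|<\frac12$. As a distribution, it depends continuously on $z$.

\step2{$\mu_z$ vanishes on $(-b,b)$ for $|z|<b$, where $b=\frac1{100}$}
Let $t=4b$, and let $O$ be any open ball in $\{|z|<b,\ -2b<x<-b\}$. Use Lemma~\ref{LM_lin}(c) and sum the exceptional sets over $A\in\mathbb N$. This gives numbers $\lambda(A)$, independent of $j$, such that
\begin{equation}\label{EQ_good}
N^A_{Y_j}\le\lambda(A)\ \text{ for all }A\in\mathbb N,\text{ at both }(z,x)\text{ and }(z,x+t),
\end{equation}
on a subset of $O$ of at least half its measure. Since $P$ is a density point of $E_{t_0}$, for large $j$ we can choose $P_j=(z_j,x_j)$ in this subset which corresponds to a point of $E_{t_0}$. Let $P_j'$ be the boundary point with parameters $(z_j,x_j+t)$. We may assume that $(z_j,x_j)\to(z_0,x_0)\in\overline O$.

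Take $h$ from Lemma~\ref{LM_enter} with $c=i$. Let $\Pi$ be the polygonal path through $x_0$, $x_0+ih$, $x_0+t+ih$, $x_0+t$. By \eqref{EQ_good}, on its vertical sides $F_Y(z_0,\cdot)$ is bounded and $|Y|\le\lambda(4)y^{-1/2}$. So we can define
\begin{gather*}
J=\int_\Pi Y(z_0,\sigma+i|z_0|^2)\,d\sigma,\\
I=\Im(J^w-2i\bar z_0\cdot J^z)+\int_{x_0}^{x_0+t}a(z_0,\bar z_0,x)\,dx.
\end{gather*}
By Cauchy's theorem and the representation \eqref{EQ_Herglotz},
\[
I=\lim_{s\to0}\int_{x_0}^{x_0+t}\big(\Im F_Y(z_0,x+is)+a(z_0,\bar z_0,x)\big)\,dx\ \ge\ \mu_{z_0}((-b,b)).
\]
We shall show that $I\le0$. Since $O$ is arbitrary and $\mu_z$ is continuous in $z$, this will complete the step.

Suppose that $I>0$. For $0<s_0\le\eps_j$, let $Z(s)$ solve $Z'=iG_j(Z)$ with $Z(0)=P_j+is_0e$. By Lemma~\ref{LM_enter} and \eqref{EQ_good}, for large $j$ it exists on $[0,h]$, and
\begin{equation}\label{EQ_up}
|Y_j(Z(s))|\le2\lambda(4)s^{-1/2}.
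\end{equation}
Let $(\phi^j_u)$ be the rescaled semigroup. The map $\Phi(u+is)=\phi^j_u(Z(s))$ is defined for all $u\ge0$ and $0\le s\le h$. By \eqref{EQ_flow},
\[
\de_u\Phi=G_j(\Phi),\qquad \de_s\Phi=iG_j(\Phi).
\]
We integrate these equations along $\Pi-x_0$. On the descending side, as long as the curve is in the chart,
\[
\Phi(t+is)=P_j+(t+i(s+s_0))e+\eps_jJ_j(s),
\]
where $J_j(s)$ is the integral of $Y_j\circ\Phi$ along the path up to the point $t+is$.

Fix $\eta\in(0,h)$. On the top side, and on the descending side above height $\eta$, the curve stays for large $j$ in a fixed compact subset of $\Ha$. There $Y_j\to Y$ and $G_j\to e$. On the ascending side, \eqref{EQ_up} permits dominated convergence. Hence $J_j(\eta)$ tends, uniformly in $s_0$, to the integral defining $J$ with its last piece of length $\eta$ omitted. In particular,
\begin{equation}\label{EQ_eta}
|J_j(\eta)-J|\le2\lambda(4)\sqrt\eta+o(1).
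\end{equation}

To descend further, consider any point
\[
Z_*=P_j+(t+iu)e+\eps_jJ_*,\qquad 0\le u\le2h,\quad |J_*-J|\le I/8.
\]
By \eqref{EQ_straight} and Taylor's formula,
\[
y(Z_*)=u+\eps_j\Big(\Im(J_*^w-2i\bar z_0\cdot J_*^z)+\int_{x_0}^{x_0+t}a\,dx+o(1)\Big).
\]
So for large $j$,
\begin{equation}\label{EQ_depth}
y(Z_*)\ge u+\eps_jI/2 .
\end{equation}
Also $P_j'=P_j+te+O(\eps_j)$, so $d(P_j',Z_*)\le C(u+\eps_j)$. Therefore $Z_*\in\A_A(P_j')$ for an integer $A$ independent of $j$, $\eta$ and $s_0$.

Now choose $\eta$ with $2(\lambda(4)+\lambda(A))\sqrt\eta<I/16$. Let $s$ decrease from $\eta$. As long as $|J_j(s)-J|\le I/8$, \eqref{EQ_good} and \eqref{EQ_depth} give $|J_j'(s)|\le\lambda(A)s^{-1/2}$. Together with \eqref{EQ_eta}, this yields $|J_j(s)-J|\le I/16+o(1)$. So for large $j$ the inequality $|J_j(s)-J|\le I/8$ persists down to $s=0$.

Thus $\phi^j_t(P_j+is_0e)=\Phi(t)$ lies in $Q_{1/8}$, at depth at least $\eps_jI/2$. Fix a large $j$ and let $s_0\to0$. We find that the point corresponding to $P_j$ is not in $E_{r_jt}$. This is a contradiction, since $E_{t_0}\subset E_{r_jt}$.

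\step3{$Y$ extends holomorphically to $Q_{b/20}$}
For $|z|<b$, the function $F_Y+ia$ has real boundary values on $(-b,b)$ by Step 2. By reflection, $F_Y(z,\cdot)$ extends to $|\sigma|<b/2$ with an absolute bound.

Expand $Y=\sum_mY^{(m)}(z)(w-w_0)^m$ about $w_0=ib/10$. Cauchy's estimates give
\[
|Y^{(m),w}-2i\bar z\cdot Y^{(m),z}|\le C(4/b)^m\qquad\text{for }|z|<b/10.
\]
The coefficients $Y^{(m)}$ are holomorphic. Integration by parts, as in Lemma~\ref{LM_mean}, gives $|Y^{(m)}|\le C(4/b)^m$ for $|z|<b/20$. So the series converges in $Q_{b/20}$. By Step 2, the extension satisfies $dy(Y)=-a$ on $\de\Ha\cap Q_{b/20}$.

\step4{a better approximation}
Return to the coordinates used before straightening $X_j$, and put $\tilde X_j=X_j+\eps_jY$ in $Q_{b/40}$. Lemma~\ref{LM_lin}(b) gives $|Y_j|\le Cy_{r_j}^{-3/2}$ there. Since $Y_j\to Y$ locally uniformly in $\Ha$,
\[
\sup_{D_{r_j}\cap Q_{b/40}}y_{r_j}^2|G_j-\tilde X_j|=o(\eps_j).
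\]
By Step 3, $\eps_j^{-1}a^{r_j}_{\tilde X_j}\to a-a=0$ uniformly on a complex neighbourhood of $0$ of absolute size. Also $\tilde X_j\to e$ uniformly in $Q_{b/40}$. Thus, for a small absolute $\theta$, the field $\tilde X_j$ rescaled by $\delta_\theta$ competes in the definition of $\Lambda(\theta r_j)$ and gives $\Lambda(\theta r_j)=o(\eps_j)$. This proves the Claim.
\end{proof}

\section{Extension of tangent vector fields}\label{S_ext}

In this section $M$ is an analytic piece without complex curves, and we assume no pseudoconvexity. The Levi nondegenerate points are dense in $M$. Otherwise the Levi form would have a non-zero kernel of constant dimension on an open set, and that set would be foliated by complex manifolds \cite{Fr}. So the degenerate points form a proper real-analytic subset of $M$.

\subsection{A linear system}
Fix $p\in M$ and coordinates with $\rho_w(p)\ne0$. The equation $\rho(Z,\xi)=0$, where $\xi=(\chi,\tau)$, can be solved either as $w=S(z,\xi)$ or as $\tau=\Theta(\chi,Z)$; see \cite{BER}. So both $(z,\xi)$ and $(\chi,Z)$ are coordinates on the complexification of $M$. We let $(\chi,Z)$ range over $B_0\times V$. Here $V$ is a small ball about $p$, with $D\cap V$ and $M\cap V$ connected, and $B_0$ is a ball containing $\bar z$ for all $Z\in V$.

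For $X$ holomorphic near a point of $M$, the function $X\cdot\rho_Z+\bar X\cdot\rho_\xi$ is a non-vanishing holomorphic multiple of
\[
d_X=\varpi(X(Z))-S_\xi\cdot\bar X(\xi),\qquad \varpi=dw-S_z\cdot dz.
\]
The field $X$ is tangent if and only if $d_X=0$.

For a function $f(z,\xi)$, let $W_{kl}f$ be the determinant of order $n+1$ whose columns are
\[
(g,\ \de_{z_1}g,\dots,\de_{z_{n-1}}g,\ \de_{z_k}\de_{z_l}g),\qquad g=S_{\xi_1},\dots,S_{\xi_n},f .
\]
Define $\Lo_{kl}X=W_{kl}(\varpi(X))$ and $\Lo=(\Lo_{kl})$. Since $\bar X(\xi)$ does not depend on $z$,
\begin{equation}\label{EQ_L}
\Lo_{kl}X=W_{kl}\,d_X.
\end{equation}
The definition of $\Lo X$ involves $X$ only near $Z$, so it makes sense for any field on $D\cap V$. Explicitly, with $v_k=\de_{z_k}+S_{z_k}\de_w$,
\begin{equation}\label{EQ_symbol}
\Lo_{kl}X=\Delta\,\varpi\big(D^2X(v_k,v_l)\big)+\text{terms linear in the $1$-jet of $X$ at $Z$}.
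\end{equation}
All coefficients are holomorphic in $(\chi,Z)$, and $\Delta$ is the Jacobian of $\xi\mapsto(S,S_z)$. For $Z\in M$, we have $\Delta(\bar z,Z)\neq0$ exactly when $Z$ is Levi nondegenerate. Hence
\[
\Sigma=\{Z\in V:\Delta(\cdot,Z)\equiv0\}
\]
is a proper complex analytic subset of $V$.

\begin{lemma}\label{LM_system}
If $X$ is holomorphic in $D\cap V$ and $\Lo X\equiv0$, then $X$ extends holomorphically through $(M\cap V)\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $Z_0\in(M\cap V)\setminus\Sigma$. As $\chi$ varies with $\Delta(\chi,Z_0)\ne0$, the kernel of $\varpi$, which is spanned by the $v_k$, runs through an open set of hyperplanes.

Suppose that a symmetric bilinear map $T:\C^n\times\C^n\to\C^n$ satisfies $\varpi(T(v,v))=0$ for all these $\varpi$ and all $v\in\ker\varpi$. By analytic continuation the same holds for every covector. So $T(v,v)$ is always parallel to $v$, and $T$ belongs to the space $\mathfrak s$ of maps
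\[
(v,v')\mapsto\ell(v)v'+\ell(v')v,\qquad \ell\text{ linear}.
\]
Conversely, the elements of $\mathfrak s$ satisfy all these equations, at every $Z$. Finitely many values of $\chi$ therefore cut out $\mathfrak s$ at $Z_0$, and hence at all nearby points. By \eqref{EQ_symbol}, modulo $\mathfrak s$ the tensor $D^2X$ is a linear function of the $1$-jet of $X$, with coefficients holomorphic near $Z_0$.

Differentiating, we express $D^3X$ through the $2$-jet modulo $(\C^n)^*\otimes\mathfrak s$. The latter space contains no non-zero symmetric trilinear map. Indeed, if $T(u,v,v')=\ell(u,v)v'+\ell(u,v')v$ is symmetric, then
\[
2\ell(u,v)v=\ell(v,u)v+\ell(v,v)u.
\]
Since $n\ge2$, taking $u,v$ independent gives $\ell(v,v)=0$. Then $\ell$ is skew and $3\ell(u,v)=0$.

Hence the $2$-jet of $X$ satisfies a linear system $d(j^2X)=\Psi\,j^2X$ in $D$, with $\Psi$ holomorphic in a small ball about $Z_0$. Solving this system along the segments issuing from one point of $D$ extends $X$ to the ball.
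\end{proof}

\subsection{Levi degenerate points}

\begin{proof}[Proof of Theorem~\ref{TH_prop}]
Let $U\subset M$ be the largest open set through which $X$ extends as a tangent field. We show that every $p\in M\cap\overline U$ belongs to $U$.

\step1{extension outside $\Sigma$}
By \eqref{EQ_L}, $\Lo X$ vanishes on an open subset of $B_0\times(D\cap V)$, and so identically. By Lemma~\ref{LM_system}, $X$ extends through $(M\cap V)\setminus\Sigma$.

The real-analytic set $M\cap\Sigma$ has dimension at most $2n-3$, since otherwise $M$ would contain a piece of a complex hypersurface. So its complement in $M\cap V$ is connected. This complement meets $U$, and by analyticity it is contained in $U$.

\step2{extension of certain derivatives along $X$}
Choose new coordinates with $p=0$ and $\rho=\Im w+O(|Z|^2)$, such that the $w$-axis is not contained in $\Sigma$. Replacing $w$ by $w-S(z,0)$ preserves these properties and gives $S(z,0)\equiv0$. Expand
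\[
\Theta(\chi,Z)=\sum_\alpha\Theta_\alpha(Z)\chi^\alpha .
\]
Then all $\Theta_\alpha$ vanish at $0$, and $\Theta_0=w\,(1+O(|Z|))$. We claim that each derivative $X\Theta_\alpha$ extends holomorphically to $0$.

Near $(\bar z,Z)$ with $Z\in U$, tangency reads
\begin{equation}\label{EQ_reflect}
X(Z)\cdot\Theta_Z=\bar X^w(\xi)-\Theta_\chi\cdot\bar X^z(\xi),\qquad \xi=(\chi,\Theta(\chi,Z)).
\end{equation}
For $\chi=\bar z$, the point $\bar\xi$ is the Schwarz reflection of $Z$ in the curve $M\cap\{z={\rm const}\}$. So the left side of \eqref{EQ_reflect} is holomorphic near $(\bar z,Z)$ when $Z\in D$, and the right side is when $Z\notin\overline D$. Together they define a holomorphic function $H$ near the set of points $(\bar z,Z)$ with $Z$ close to $0$ and $Z\notin M\cap\Sigma$.

Choose a small circle $\{z=0,\ |w|=\varrho\}$ disjoint from $\Sigma$. For $\chi,z$ near $0$, expand $H$ in a Laurent series in $w$ near this circle. The coefficients of the negative powers are holomorphic in $(\chi,z)$. They vanish at $(\bar z,z)$ whenever the slice over $z$ misses $M\cap\Sigma$. Such $z$ are dense, because $\dim(M\cap\Sigma)<2n-2$. So these coefficients vanish identically, and $X\cdot\Theta_Z$ extends holomorphically to the origin. Expanding in $\chi$ proves the claim.

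\step3{$X$ is meromorphic at $p$}
At a common zero of all $\Theta_\alpha$ we have $w=0$ and $\bar w=\Theta(\bar z,Z)$. So the common zero set lies in $M$, and $0$ is isolated in it. Choose finitely many of these functions, $f=(f_0,\dots,f_m)$ with $f_0=\Theta_0$, which generate the same ideal at $0$. Then $f$ is a finite map.

By Krull's intersection theorem, a germ in $(\chi,Z)$ whose Taylor coefficients in $\chi$ lie in this ideal is itself a combination of the $f_i$. Hence $\Theta=f_0+O(|\chi||f|)$. Since $\rho=(\frac i2+o(1))(\bar w-\Theta(\bar z,Z))$, we get
\begin{equation}\label{EQ_side}
\rho(Z)=\Im f_0(Z)+o(|f(Z)|)\qquad\text{as }Z\to0.
\end{equation}
By Step 2, $df(X)$ extends holomorphically to $0$. The generic rank of $df$ is $n$. By Cramer's rule, $X$ extends meromorphically, and the extension is holomorphic wherever $df$ has rank $n$.

\step4{there are no poles}
Suppose that the polar set has an irreducible component $R$ through $0$. It is a hypersurface, it is disjoint from $D$, and $df$ has rank less than $n$ along it. We show that $R$ nevertheless meets $D$. For the facts on analytic sets used here, see \cite{Ch}.

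The image $T=f(R)$ is an analytic germ of pure dimension $n-1$ in $\C^{m+1}$, whose coordinates we denote by $\eta=(\eta_0,\dots,\eta_m)$. At a generic point of $R$, the rank of $f|_R$ is $n-1$, so the tangent space of $T$ is the whole image of $df$. It therefore contains $\de_wf$, a bounded vector whose first coordinate is close to $1$.

Choose a linear map $\pi:\C^{m+1}\to\C^{n-1}$ which makes $T$ a branched covering and satisfies $|\eta|\le C|\pi\eta|$ on $T$. Let $u(x)$ be the sum of $|\eta_0|^2$ over the fibre of $x$, counted with multiplicity. This function is continuous and $u(0)=0$. Outside a proper analytic set, the local branches $\eta_0(x)$ are holomorphic, and their gradients are bounded below by the preceding paragraph. So $u-c|x|^2$ is subharmonic there for some $c>0$. By continuity it is subharmonic near $0$, whence $\max_{|x|=r}u\ge cr^2$.

It follows that the tangent cone of $T$ contains a vector with $\eta_0\ne0$. Being a complex cone, it contains one with $\eta_0=i$. Thus there are $Z_j\in R$ with $Z_j\to0$ and $\Im f_0(Z_j)\ge c'|f(Z_j)|>0$. By \eqref{EQ_side}, $Z_j\in D$ for large $j$, a contradiction.

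Hence $X$ is holomorphic at $p$. It is tangent there by Step 1 and continuity. So $U$ is closed in $M$, and $U=M$.
\end{proof}

\section{Rigidity of contact points}\label{S_rigid}

\begin{proof}[Proof of Theorem~\ref{TH_local}]
If (ii) holds, the local flow of $G$ preserves $M$ and agrees with $\phi_t$ in $D$ for small $t$. This gives (iii), and (iii) implies (i).

Assume (i) and $G\not\equiv0$. Then $E_{t_0}$ has positive measure for some $t_0>0$. Choose a Levi nondegenerate point $p\in M$ every neighbourhood of which meets $E_{t_0}$ in positive measure. We first show that $G$ extends holomorphically to $p$.

If the Levi form at $p$ has a negative eigenvalue, every holomorphic function in $D$ extends to $p$, by Levi's theorem. Otherwise $p$ is strongly pseudoconvex. Take a model chart at $p$ and define $\Lo$ in it.

Let $P\in E_{t_0}$ be as in Proposition~\ref{PR_flat}. Let $Z\to P$ non-tangentially in the slice $z=z_P$, and take $r$ to be a large fixed multiple of $|Z-P|$. By Cauchy's estimates, the $2$-jet of $G-X_r$ at $Z$ is $O(r^{N-4})$. By \eqref{EQ_L} and Cauchy's estimates again, $\Lo X_r(\bar z_P,Z)=O(r^{N-2})$. Taking $N=5$, we see that the holomorphic function
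\[
w\mapsto\Lo G(\bar z_P,z_P,w)
\]
has non-tangential limit $0$ at $P$.

This holds for a set of $P$ of positive measure. By the theorems of Fubini and Privalov, the real-analytic function $\Lo G(\bar z,Z)$ vanishes on a subset of $D\cap V$ of positive volume, and hence identically. Polarizing, we get $\Lo G\equiv0$. Since $p\notin\Sigma$, Lemma~\ref{LM_system} extends $G$ to $p$.

Now $d\rho(G)\ge0$ on $M$ near $p$, since orbits do not leave $D$. A point where $d\rho(G)>0$ is carried into $D$ at once, so it is not in $E_{t_0}$. Thus the real-analytic function $d\rho(G)$ vanishes on a subset of $M$ of positive measure. So $G$ is tangent near $p$, and Theorem~\ref{TH_prop} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_global}]
A compact real-analytic set contains no germ of a complex curve \cite{DF}. So Theorem~\ref{TH_local} applies to each component of $\de D$, and (ii) implies (i). Bounded holomorphic maps have non-tangential limits almost everywhere \cite{St}, and automorphisms are proper. So (iii) gives contact almost everywhere, and hence (ii).

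Assume (i). Then $G$ extends as a tangent field through some component $M$ of $\de D$. If $\de D=M$, then $G$ is complete and (iii) follows. In general, write $D=\widehat D\setminus K$, where $\widehat D$ is bounded by the outer component and $K$ is the union of the closed holes. By Hartogs' theorem, $G$ and all $\phi_t$ extend to $\widehat D$, and the $\phi_t$ remain uniformly bounded.

If $M=\de\widehat D$, then $G$ generates a group $(g_t)$ of automorphisms of $\widehat D$, and $g_{-t}(K)\subset K$ for $t\ge0$. These maps preserve the Kobayashi distance of $\widehat D$, and an isometry of a compact metric space into itself is onto. So $g_t(K)=K$, and (iii) follows.

If $M$ bounds a hole $K_1$, the extended $\phi_t$ form a semigroup of bijections of $K_1$. Choose $t_j$ with $s_j:=t_{j+1}-t_j\to\infty$ and $\phi_{t_j}\to f$ in $\widehat D$. Let $g$ be a subsequential limit of $\phi_{s_j}$. Then $f(K_1)=K_1$ and $g\circ f=f$ on $K_1$, so $g=\id$. Given $t>0$, every point of $D$ therefore lies in $\phi_{s_j}(D)\subset\phi_t(D)$ for some $j$. Thus $\phi_t$ is onto, and (iii) follows.

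Finally, suppose that (i) fails. For almost every $\zeta$, all the limits $\phi_{1/k}(\zeta)$, $k\in\mathbb N$, exist and lie in $D$. Then $\phi_t(\zeta)=\phi_{t-1/k}(\phi_{1/k}(\zeta))\in D$ for $t>1/k$.
\end{proof}

In the disc, the description of contact points gives an obstruction to embedding a map in a semigroup \cite[Section~3]{BG}. In higher dimension the obstruction takes the following form.

\begin{corollary}
Let $D$ be as in Theorem~\ref{TH_global}, and let $\varphi$ be a holomorphic self-map of $D$ which is not an automorphism. If $\varphi$ has non-tangential limits in $\de D$ on a set of positive measure, then $\varphi$ cannot be embedded in a one-parameter semigroup.
\end{corollary}

We close with examples showing that the hypotheses cannot be dropped.

\begin{example}
The maps $w\mapsto w+t$ form a semigroup of non-surjective self-maps of the quadrant $\{\Re w>0,\ \Im w>0\}$. Transferred to the unit disc $\D$, it has contact along one arc, and moves the open complementary arc inside at once. So Theorems~\ref{TH_global} and~\ref{TH_local} fail for $n=1$.

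The product of this semigroup with the identity acts on $\D^2$. Its contact set in the Levi flat piece $\de\D\times\D$ has positive but not full measure. So complex curves must be excluded in Theorem~\ref{TH_local}.
\end{example}

\begin{example}
Let $g:[0,\infty)\to[0,1]$ be smooth and non-increasing, with $g(0)=1$ and $g=0$ on $[1,\infty)$. Put
\[
D'=\{\Im w>|z|^2+\eps g(|z|^2+|w|^2)\}\subset\Ha .
\]
For small $\eps>0$, the Cayley transform maps $D'$ onto a bounded strongly convex domain with $C^\infty$ boundary. The maps $(z,w)\mapsto(\exp(t)z,\exp(2t)w)$, $t\ge0$, send $D'$ into itself. Every boundary point with $|z|^2+|w|^2>1$ is a contact point. The maps are not automorphisms, because the backward orbit of $(0,i)$ leaves $D'$. So real-analyticity cannot be replaced by smoothness.
\end{example}

\begin{example}
In the unit ball, the contact set of the semigroup $(z,w)\mapsto(\exp(it)z,\exp(-t)w)$ is the $(2n-3)$-dimensional sphere $\{|z|=1,\ w=0\}$, and none of its points is a common fixed point. So the exceptional null set in Theorem~\ref{TH_global} can contain moving contact points.
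\end{example}

\end{document}
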